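# Leftmost runs: a short proof of the separator bound for finding the end of a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerbner, Keszegh, Pálvölgyi, Rote and Wiener proved that finding the end of a hidden path in a connected graph takes at least as many queries as there are vertices in a smallest 1/2-biseparator. We give a short proof that uses no adversary strategy and no induction. For each vertex, take the leftmost run of the decision tree on a path ending at that vertex. The queries of the median run form the separator. The same argument yields an exact formula for the query complexity in terms of treedepth. We also give an elementary proof of their bounds for grids, and close the gap of order $\sqrt d$ between them.

## 1. The problem and the results

Let $G=(V,E)$ be a finite connected graph with $N\ge2$ vertices, and let $s\in V$. An unknown digraph $D$, whose arcs run along edges of $G$, is a vertex-disjoint union of directed paths and cycles. One of the paths starts at $s$. A *query* at a vertex returns the set of arcs of $D$ incident with that vertex. The task is to name the last vertex of a path.

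Let $h(G,s)$ be the least worst-case number of queries of a deterministic algorithm. Let $h_P(G,s)$ be the same quantity under the promise that $D$ is a single path starting at $s$. Write $h(G)$ and $h_P(G)$ for the maxima over $s$.

As in the proof in [1], every vertex is initially a possible end, so the path may consist of $s$ alone. (Otherwise $K_2$ would need no query, and Theorem 1 would be false.)

A set $S\subseteq V$ is a *1/2-biseparator* if $V\setminus S$ can be divided into two possibly empty sets, each of size at most $N/2$, with no edge between them. Let $b(G)$ be the least size of such a set. The main theorem of Gerbner, Keszegh, Pálvölgyi, Rote and Wiener is the following.

**Theorem 1** ([1]). *For every connected graph $G$ with at least two vertices and every $s\in V$,*
$$b(G)\le h_P(G,s)\le h(G,s).$$

### Previous work

The only earlier proof of Theorem 1 that I know is the adversary argument of [1]. Llewellyn, Tovey and Trick [2] had previously used an adversary and separators for the related problem of finding a local optimum.

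The adversary of [1] maintains a partial path and a partition of $V$ into four sets: the queried vertices, a component of possible ends, and the two sides of a future separator. It answers each query by a case distinction. When the component splits, it keeps a largest piece, routes the path into that piece, and distributes the other pieces greedily between the two sides. One must check that the answers stay consistent, that the sides stay small, and that the last remaining vertex can be placed.

For the grid $G_d(n)$ on $\{0,\dots,n-1\}^d$ with $d\ge2$, the paper [1] also proves
$$b(G_d(n))=\Theta(n^{d-1}/\sqrt d),\qquad h(G_d(n))=O(n^{d-1}).$$
The first estimate uses the Bollobás–Leader isoperimetric theorem and asymptotics for the volumes of slices of a cube.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces the adversary and its invariants by one extremal choice and one modification of a path. It does not examine components, and it uses no outside result. Balance comes from cutting a list in the middle.

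The remaining sections prove two supplements, neither of which is needed for Theorem 1. Here $\operatorname{td}$ denotes treedepth, defined in Section 3.

**Theorem 2.** *For every $s\in V$, we have $h_P(G,s)=h(G,s)=\operatorname{td}(G)-1$.*

**Theorem 3.** *For all $n,d\ge2$,*
$$\frac{n^{d-1}}{2\sqrt d}\le b(G_d(n))\le h_P(G_d(n))=h(G_d(n))\le\frac{24\,n^{d-1}}{\sqrt d}.$$

Theorem 3 contains both grid estimates above and improves the upper bound on $h$ by a factor of order $\sqrt d$.

## 2. Proof of Theorem 1

The inequality $h_P\le h$ holds because a single path is a special case. For the other inequality, "path" means a directed path starting at $s$.

Take an optimal decision tree for the single-path problem. Draw it so that **at every node the empty answer is the leftmost one**. Each path determines a *run*, that is, a branch from the root to a leaf. For $v\in V$, let
$$R(v)=\text{the leftmost run determined by a path ending at }v.$$
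These runs exist because $G$ is connected. They are distinct because their outputs differ.

**Claim.** *If $uv\in E$, then $u$ or $v$ is queried at a node common to $R(u)$ and $R(v)$.*

*Proof.* Suppose not, and say $R(u)$ is to the left of $R(v)$. Take a path $P$ that ends at $u$ and has run $R(u)$. Turn it into a path $P'$ ending at $v$: if $v$ lies on $P$, cut $P$ off at $v$, and otherwise append the arc $uv$.

At every vertex other than $u$ and $v$, the answer stays the same or becomes empty. So at each common node that it reaches, the run of $P'$ either follows $R(u)$ or leaves it to the left. At the last common node, $R(u)$ itself goes to the left of $R(v)$. Hence the run of $P'$ is to the left of $R(v)$, contrary to the choice of $R(v)$. ∎

Since $N\ge2$, the root queries some vertex $r$. List the other vertices as $v_1,\dots,v_{N-1}$, in the left-to-right order of their runs. Put $m=\lfloor N/2\rfloor$, and let $S$ be the set of vertices queried on $R(v_m)$. As $r\in S$, the sets
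$$A=\{v_1,\dots,v_m\}\setminus S,\qquad B=\{v_{m+1},\dots,v_{N-1}\}\setminus S$$
partition $V\setminus S$. Each has at most $N/2$ elements.

If $i\le m<j$, every node common to $R(v_i)$ and $R(v_j)$ lies on $R(v_m)$, because the leaves below a node are consecutive. By the Claim, no edge joins $A$ to $B$. Therefore $b(G)\le|S|\le h_P(G,s)$. This proves Theorem 1. ∎

## 3. First supplement: the exact query complexity

The *treedepth* $\operatorname{td}(G)$ is the least number of levels of a rooted forest on $V$ in which, for each edge of $G$, one end is an ancestor of the other [3]. We use three immediate consequences of the definition:

- The treedepth of a graph is the maximum over its components.
- For every vertex set $S$, we have $\operatorname{td}(G)\le|S|+\operatorname{td}(G-S)$. Indeed, put $S$ in a chain above a forest for $G-S$.
- A connected graph has a vertex whose deletion lowers the treedepth, namely the root of an optimal forest.

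**Proof of Theorem 2.** *Lower bound.* In the decision tree of Section 2, label internal nodes by their queries and leaves by their outputs. Let $x_v$ be the first node of $R(v)$ labelled $v$. These nodes are distinct. Their ancestor relation defines a rooted forest on $V$ with at most $h_P(G,s)+1$ levels.

Let $uv\in E$. By the Claim, one of $x_u,x_v$ is common to $R(u)$ and $R(v)$. So both lie on one run, and one is an ancestor of the other. Thus $\operatorname{td}(G)\le h_P(G,s)+1$.

*Upper bound.* We count entering and leaving arcs, as in the algorithm of [1]. For $X\subseteq V$, put
$$e(X)=\mathbf 1_{s\in X}+\#\{\text{arcs of $D$ entering }X\}-\#\{\text{arcs of $D$ leaving }X\}.$$
This function is additive on disjoint sets, and $e(V)=1$. Any vertex $v$ with $e(\{v\})>0$ is the end of a path.

Maintain a component $C$ of the graph induced by the unqueried vertices, with $e(C)>0$. Initially $C=V$. If $C$ is a single vertex, output it. Otherwise query a vertex $q\in C$ whose deletion lowers the treedepth of $G[C]$.

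If $e(\{q\})>0$, output $q$. If not, some component $C'$ of $G[C]-q$ has $e(C')>0$. We can identify such a component, because every arc entering or leaving it has a queried endpoint. Continue with $C'$.

The treedepth drops with each query, so $h(G,s)\le\operatorname{td}(G)-1$. Together with $h_P\le h$, this proves the theorem. ∎

In this light, the left-to-right listing in Section 2 is a relative of the standard argument that bounds pathwidth by the height of an elimination tree [4].

## 4. Second supplement: grids

By Theorems 1 and 2, only the two outer inequalities of Theorem 3 remain to be proved. Fix $n\ge2$.

### The lower bound

The following lemma adapts to grids the induction that Christofides, Ellis and Keevash [5, Section 2] give for the hypercube. As they note, the hypercube case also follows from an inequality of Talagrand.

**Lemma 4.** *Let $A$ be a set of $an^d$ vertices of $G_d(n)$. Let $S$ be a set of $xn^{d-1}$ vertices that contains every vertex outside $A$ with a neighbour in $A$. Then*
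$$a(1-a)\le x\sqrt{d/8}.$$

*Proof.* Use induction on $d$. For $d=0$ we have $a\in\{0,1\}$, so the statement holds. Let $d\ge1$. We may assume $x<1/\sqrt{2d}$, since otherwise the right side is at least $1/4$.

Cut the grid into $n$ slices according to the last coordinate. Let slice $i$ contain $a_in^{d-1}$ vertices of $A$ and $x_in^{d-2}$ vertices of $S$. The $a_i$ have mean $a$, and the $x_i$ have mean $x$.

A line in the last direction that meets $A$ in slice $i$ but not in slice $j$ must meet $S$. Hence $a_i-a_j\le x$ for all $i,j$. The $a_i$ therefore lie in an interval of length $x$, and their variance is at most $x^2/4$. By induction,
$$a(1-a)=\frac1n\sum_i a_i(1-a_i)+\frac1n\sum_i(a_i-a)^2\le x\sqrt{\frac{d-1}8}+\frac{x^2}4 .$$
The lemma follows, because
$$\frac x4<\frac1{2\sqrt{8d}}\le\frac{\sqrt d-\sqrt{d-1}}{\sqrt8}.\qquad∎$$

Now let $S$ be a 1/2-biseparator of size $xn^{d-1}$, and let its larger side have $an^d$ vertices. Then $0\le1-2a\le x/n\le x$, so Lemma 4 gives
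$$1=(1-2a)^2+4a(1-a)\le x^2+x\sqrt{2d}.$$
If $x<1/(2\sqrt d)$, the right side is less than $1/4+1/\sqrt2<1$. Hence $|S|\ge n^{d-1}/(2\sqrt d)$.

### The upper bound

A *layer* of the grid is the set of vertices with a given coordinate sum. We include a proof of the following standard estimate.

**Lemma 5.** *For $d\ge1$, every layer of $G_d(n)$ has at most $4n^{d-1}/\sqrt d$ vertices.*

*Proof.* Choose the first $d-1$ coordinates independently and uniformly. The size of a layer is $n^{d-1}$ times the probability that their sum lies in a certain interval of $n$ consecutive integers.

Put $m=\lfloor n/2\rfloor$, and pair the value $j$ with $j+m$ for $0\le j<m$. At most one value is unpaired. For each coordinate, reveal only its pair, or that it has the unpaired value. If $K$ coordinates lie in pairs, the sum is conditionally a constant plus $m$ times a $\operatorname{Bin}(K,1/2)$ variable.

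Since $n\le3m$, at most three values of this sum lie in the interval. Each has conditional probability at most
$$2^{-K}\binom K{\lfloor K/2\rfloor}\le(K+1)^{-1/2}.$$
The variable $K$ has distribution $\operatorname{Bin}(d-1,p)$ with $p=2m/n\ge2/3$. Thus
$$\mathbb E\,\frac1{K+1}=\frac{1-(1-p)^d}{dp}\le\frac3{2d}.$$
By Cauchy–Schwarz, the required probability is at most $3\sqrt{3/(2d)}<4/\sqrt d$. ∎

Put $T_d=\operatorname{td}(G_d(n))$. By Theorem 2, it suffices to show that $T_d\le24n^{d-1}/\sqrt d$ for $d\ge2$. We use induction on $d$.

For $d=2$, delete a middle row and a middle column. This removes fewer than $2n$ vertices, and each remaining component embeds in $G_2(\lfloor n/2\rfloor)$. Iterating gives $T_2\le4n$, which is enough.

For $d\ge3$, put $k=\lfloor d/2\rfloor$ and $\ell=\lceil d/2\rceil$. View the grid as the Cartesian product $G_k(n)\,\square\,G_\ell(n)$. Let $L$ be the layer of $G_k(n)$ with coordinate sum $\lfloor k(n-1)/2\rfloor$. By central symmetry, every component $C$ of $G_k(n)-L$ has at most $n^k/2$ vertices.

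Delete $L\times V(G_\ell(n))$. Each remaining component has the form $C\,\square\,G_\ell(n)$. Its treedepth is at most $|C|\,T_\ell$: in an optimal forest for $G_\ell(n)$, replace each vertex by a chain of its $|C|$ copies.

We have $k\ge d/3$, $\ell\ge d/2$ and $2\le\ell<d$. Lemma 5 and the induction hypothesis give
$$T_d\le\frac{4n^{d-1}}{\sqrt k}+\frac{n^k}2\,T_\ell\le\bigl(4\sqrt3+12\sqrt2\bigr)\frac{n^{d-1}}{\sqrt d}<\frac{24\,n^{d-1}}{\sqrt d}.$$
This proves Theorem 3. ∎

For $n=2$, we obtain that the $d$-dimensional hypercube has treedepth $\Theta(2^d/\sqrt d)$. Compare the upper bound $O(2^d\log d/\sqrt d)$ of Gruber [6, Theorem 12].
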